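\documentclass[amsmath,amssymb,aps,pra]{revtex4}
\begin{document}

\title{Convergent quantum electrodynamics of qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A convergent expansion is constructed for the linear response of a qubit weakly coupled to the quantized electromagnetic field. It applies to a spin one-half, a two-level atom, and an atom with one S state and three P states. Its error decreases geometrically with the order, uniformly at all frequencies, including the resonance. The ordinary power series for the inverse response is proved to be valid through the eighth order, uniformly on every bounded range of frequencies. For the two-level atom we calculate the sixth and the eighth order in closed form. They contain the damping due to hyper-Raman scattering and to the splitting of one photon into three. For the spin we restore a Raman term missing from the published fourth-order susceptibility. We also prove that the power series for the spin fails in the tenth order, where a logarithm of the coupling constant appears, and we calculate the coefficient of this logarithm.
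\end{abstract}
\maketitle

\section{Introduction}

The response of a qubit to a weak electromagnetic wave is described by one function of frequency, the polarizability of an atom or the susceptibility of a spin. Radiative corrections give this function its width, and their correct form has been debated at length \cite{mb,bbm,lb}. Bialynicki-Birula and Sowi\'nski \cite{bbs} put the problem on a systematic footing. They expressed the response through the photon self-energy and calculated it to the fourth order. Later work treated finite temperature \cite{sow} and the one-loop imaginary part for real atoms \cite{jp}. As far as we know, the fourth order has not been surpassed, and none of these calculations comes with a bound on the omitted terms. Such a bound is not routine, because the energy denominators vanish and at the resonance every self-energy insertion is as large as the leading term.

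The closest rigorous results concern scattering amplitudes between photon wave packets. Bach, Fr\"ohlich, and Pizzo \cite{bfp} gave an algorithm that yields such amplitudes for a minimally coupled atom to any finite order. Ballesteros, Deckert, and H\"anle \cite{bdh} expressed the amplitude for a two-level system through a complex-dilated resolvent and extracted the leading Lorentzian, with an error that depends on the wave packets. A fixed wave packet, however, does not resolve a line whose width shrinks with the coupling.

In the present paper we control the response at each real frequency and to all orders. There are three results.

First, we construct approximations $\alpha_N(\omega)$, each from finitely many diagrams, that converge to the exact response $\alpha(\omega)$ geometrically and uniformly in $\omega$ [Eq.~(\ref{main})].

Second, we determine how far the ordinary power series can be trusted. It is uniformly valid through the eighth order [Eq.~(\ref{series})]. For the spin this is sharp, because the next term contains a logarithm [Eq.~(\ref{log})].

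Third, we calculate the polarizability of the two-level atom through the eighth order [Eqs.~(\ref{exact})--(\ref{xi})]. In the fourth order we confirm the polarizability found in Ref.~\cite{bbs}, but the spin susceptibility needs a correction [Eq.~(\ref{spin4})].

Several of our tools are borrowed. Expansions in a dressed impurity propagator underlie the noncrossing approximation and its extensions \cite{nca}, and also the inchworm method \cite{cly}. Counting clusters by trees is standard in statistical mechanics \cite{bry}, and cluster expansions have been applied to the spin-boson model in Refs.~\cite{abd,dk}. Our use of the equations of motion follows the ideas of Mori \cite{mori} and of the symmetric self-energy formula of Kugler \cite{kug}.

All our theorems assume weak coupling, and they concern the models of Ref.~\cite{bbs} rather than real atoms. We make no rotating-wave approximation and use no infrared cutoff. We set $\hbar=c=1$. The letter $C$ denotes constants that depend neither on the coupling nor on $N$ or $\omega$.

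\section{The model Hamiltonian}

\subsection{Three systems}

The Hamiltonians of Ref.~\cite{bbs} have the common form $H=K+H_f+V$, where
\begin{align}
K=\Delta\,{\mathbb P}_e,\quad H_f=\sum_i\int_0^\infty\!dk\,k\,c_i^\dagger(k)c_i(k),\quad
V=\lambda\sum_{i=1}^{d}\Gamma_i\phi_i,\quad
\phi_i=\int_0^\infty\!dk\sqrt{J(k)}\,[c_i(k)+c_i^\dagger(k)].
\end{align}
Here $\Delta>0$ is the bare level separation and ${\mathbb P}_e=1-|g\rangle\langle g|$ projects on the upper level. For the two-level atom $d=1$ and $\Gamma_1=\sigma_x$. For the spin $d=3$ and $\Gamma_i=\sigma_i$. For the dipole atom $d=3$ and $\Gamma_i=|i\rangle\langle g|+|g\rangle\langle i|$, and $|e\rangle$ will denote the first of the three P states $|i\rangle$. The expansion parameter is $x=\lambda^2$, and the formfactor of Ref.~\cite{bbs} is given by $g^2(k)=2kxJ(k)$.

We assume that $J\ge0$ is smooth on $[0,\infty)$ and integrable together with its first five derivatives, that $J(\Delta)>0$, and that $J(k)=J_3k^3+O(k^4)$ with $J_3>0$. The hydrogenic formfactors of Ref.~\cite{bbs} have these properties. Five integrations by parts give the decay of the photon propagator,
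\begin{align}\label{decay}
{\cal D}(t)=\int_0^\infty\!dk\,J(k)e^{-ikt}=\frac{6J_3}{t^4}+O(t^{-5}).
\end{align}
The bracket $\langle\dots\rangle_J$ will denote the integral over all photon energies inside it, each with the weight $J(k)dk$. In $\langle\dots\rangle_n$ only $k_n$ is integrated. We shall often need
\begin{align}
I_n=\left\langle\frac{1}{(\Delta+k)^n}\right\rangle_J,\qquad h(\omega)=\left\langle\frac{2k}{k^2-\omega^2}\right\rangle_J.
\end{align}

\subsection{Ground state and symmetries}

We use the following theorem of Griesemer and Hasler (Ref.~\cite{gh}, Theorem 1 with its remark and corollaries). If the lowest eigenvalue of $K$ is simple and $\langle 1+k^{-2-\epsilon}\rangle_J<\infty$ for some $\epsilon>0$, then for small $\lambda$ the bottom $E$ of the spectrum of $H$ is a simple eigenvalue. Moreover, $E$ and a suitably chosen eigenvector are analytic in $\lambda$ and $\Delta$. Our assumptions imply these hypotheses.

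We denote the normalized ground state by $|G\rangle$. The operator $(-1)^{\text{photon number}}$ reverses the sign of $\lambda$. Hence $E$ is analytic in $x$, and so are the expectation values of qubit matrices and of their products with $\lambda\phi_i$.

The two-level atom conserves parity, the spin system is invariant under rotations about the $z$ axis, and the dipole atom is invariant under $O(3)$. Therefore the photon-vacuum component of $|G\rangle$ is $\sqrt Z\,|g\rangle$, with $Z=1+O(x)$. For the same reason the qubit propagator
\begin{align}
U(t)=\langle0|e^{-iHt}|0\rangle=u_g(t)|g\rangle\langle g|+u_e(t){\mathbb P}_e,
\end{align}
where $|0\rangle$ is the photon vacuum, is diagonal. Unitarity gives $\|U(t)\|\le1$.

\subsection{Response functions}

For ${\rm Im}\,\omega>0$ we define
\begin{align}\label{alpha}
f_{YX}(\omega)=\langle G|Y^\dagger(H-E-\omega)^{-1}X|G\rangle,\qquad
\alpha(\omega)=f_{BB}(\omega)+f_{B^\dagger B^\dagger}(-\omega^*)^*.
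\end{align}
Real frequencies are reached as boundary values. For both atoms $B=|e\rangle\langle g|+|g\rangle\langle e|$, and $\alpha$ is the polarizability up to a constant factor. For the spin $B=|e\rangle\langle g|$, and the transverse susceptibility is $\chi_+=-2\alpha$.

The photon self-energy ${\cal P}$ of Ref.~\cite{bbs} is related to $\alpha$ for $\omega>0$ by
\begin{align}
1/\alpha=-\eta\,(1/{\cal P}+xh),
\end{align}
where $\eta=1$ for the atoms and $\eta=2$ for the spin. We count orders as in that paper, so that the term $x^n$ in $1/\alpha$ belongs to the order $2n+2$.

\section{Diagrams and their estimates}

\subsection{Irreducible parts}

The Dyson series and the Wick theorem represent $U(t)$ as a sum of diagrams. A diagram is a finite set of photon lines, which we call chords and view as intervals of the time axis. The rules are as follows.
\begin{itemize}
\item A chord of length $\ell$ gives the factor $-x{\cal D}(\ell)$ and inserts $\Gamma_i$ at both its ends, with a sum over $i$.
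\item A stretch of length $t$ between neighboring insertions gives $e^{-iKt}$.
\item The matrices are multiplied in time order, and the ends of the chords are integrated over.
\end{itemize}
Operators $X$ and $Y^\dagger$ inserted between evolution operators will be called marks. A {\em matrix mark} is a constant matrix. A {\em field mark} has the form $\lambda\sum_iX_i\phi_i$. It is the end of a chord at which $\Gamma_i$ is replaced by $iX_i$.

In norm, a chord contributes at most $\kappa(\ell)=d\,x|{\cal D}(\ell)|$. We put
\begin{align}
\mu_0=\int_0^\infty\!d\ell\,\kappa(\ell),\qquad\mu_1=\int_0^\infty\!d\ell\,\ell\,\kappa(\ell),\qquad q=4e\mu_1.
\end{align}
All three numbers are proportional to $x$, and we assume throughout that $q\le1/2$. On an interval of length $t$ the norms of all diagrams add up to at most $Ce^{\mu_0t}$. The series can therefore be rearranged freely.

A diagram is {\em irreducible} if the union of its chords is a single interval containing all the marks. The length $L$ of this interval is the length of the diagram. A lone matrix mark also counts as irreducible. Every diagram splits uniquely into irreducible parts joined by free stretches. If $S(t)$ is the sum of the unmarked irreducible diagrams of length $t$, then
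\begin{align}\label{dyson}
\dot U(t)=-iKU(t)+\int_0^t\!ds\,S(t-s)U(s),\qquad U(0)=1.
\end{align}
Consequently, for ${\rm Im}\,z>0$,
\begin{align}
R(z)=\langle0|(H-z)^{-1}|0\rangle=\frac{1}{K-z+\Sigma(z)},\qquad\Sigma(z)=i\int_0^\infty\!dt\,e^{izt}S(t).
\end{align}
The convergence of this integral is shown below.

\subsection{Skeleton diagrams}

Two chords cross if exactly one end of one of them lies inside the other. The connected components under this relation will be called clusters. A chord that covers one vertex of another cluster covers that whole cluster, since it crosses none of its chords. Hence two clusters either occupy disjoint intervals, or one lies between two neighboring vertices of the other.

An unmarked irreducible diagram is a {\em skeleton} if it is a single cluster. A marked irreducible diagram is a skeleton if the interval occupied by each of its clusters contains a mark. Every irreducible diagram arises in exactly one way by inserting arbitrary unmarked diagrams into the stretches of a skeleton. We may therefore sum over skeletons only, provided that each $e^{-iKt}$ is replaced by $U(t)$. These dressed lines have norm at most 1, so only the weights $\kappa$ remain to be estimated.

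Consider the skeletons with $m\ge1$ chords and $j\le2$ matrix marks, integrated over all times modulo a common translation. We claim that for every nondecreasing $F\ge0$
\begin{align}\label{tree}
\int F(L)\prod_{r=1}^m\kappa(\ell_r)\le\frac{q^{m-1}}{m}\int_0^\infty\!d\ell\,\kappa(\ell)\,(2m\ell)^jF(m\ell).
\end{align}
To prove this, fix the left end of the longest chord and call its length $\ell$. Then $L\le m\ell$, and each mark ranges over an interval of length at most $2m\ell$. Regard this chord and the marks together as the root of a tree. By the definition of a skeleton, the other $m-1$ chords can be joined to the root in a tree in which each chord covers an end point or a mark of its parent. A parent has at most four such points, and the chords covering a given point have total weight $\mu_1$. Integrating from the leaves inward, we get at most $(4\mu_1)^{m-1}$ for each tree. There are $m^{m-2}$ labeled trees and $(m-1)!$ labelings, and $m^{m-2}/(m-1)!\le e^{m-1}/m$. This proves Eq.~(\ref{tree}).

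If some of the (at most two) marks are field marks, we include their chords in the root. Each such chord other than the longest costs at most $Cm\ell\mu_0$, and the root has at most six points. Since $\int d\ell\,(1+\ell)^2\kappa(\ell)\le Cx$, the same argument bounds the total weight of the skeletons with $m$ chords by $(Cx)^m$.

\subsection{Representation of the response}

In a marked irreducible diagram, assign an energy $z$ to each of the parts separated by the marks, and give a part of duration $t$ the factor $e^{izt}$. Let $\Lambda_X$ and $\Lambda'_Y$ be the sums of the irreducible diagrams with the single mark $X$ or $Y^\dagger$. Let $W_{YX}$ be $i$ times the sum of those with both marks. By the above estimates these sums converge absolutely, and they are continuous when all energies lie in the closed upper half-plane. The same is true of $\Sigma$ and $d\Sigma/dz$.

The two marks belong either to different irreducible parts or to the same one. Thus
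\begin{align}
\langle0|(H-z_1)^{-1}Y^\dagger(H-z)^{-1}X(H-z_2)^{-1}|0\rangle
=R(z_1)\left[\Lambda'_YR(z)\Lambda_X+W_{YX}\right]R(z_2).
\end{align}
Set $z=E+\omega$ and $z_1=z_2=E+i\epsilon$. As $\epsilon\to0$, the operator $-i\epsilon(H-E-i\epsilon)^{-1}$ tends strongly to $|G\rangle\langle G|$, so that $-i\epsilon R(E+i\epsilon)\to Z|g\rangle\langle g|$. This gives
\begin{align}\label{EZ}
E=\Sigma_g(E),\qquad 1/Z=1-\frac{d\Sigma_g}{dz}(E),
\end{align}
and the exact representation
\begin{align}\label{rep}
f_{YX}(\omega)=Z\left[\frac{\Lambda'_Y(\omega)\Lambda_X(\omega)}{\rho(\omega)}+W_{YX}(\omega)\right],\qquad
\rho(\omega)=\Delta-\omega-E+\Sigma_e(E+\omega).
\end{align}
Here $X$ and $Y$ are combinations of $|e\rangle\langle g|$, $|g\rangle\langle e|$, and their commutators with $V$, so that by symmetry only $|e\rangle$ contributes to the middle propagator. From now on $\Lambda_X$, $\Lambda'_Y$, and $W_{YX}$ denote the matrix elements $eg$, $ge$, and $gg$, respectively. The same argument with one mark gives
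\begin{align}\label{rep1}
\langle e,0|(H-E-\omega)^{-1}X|G\rangle=\sqrt Z\,\Lambda_X(\omega)/\rho(\omega).
\end{align}

\section{Qubit propagator}

The skeletons contain the unknown propagator $U$. We determine it by the following iteration, which starts from $S_0=0$.
\begin{itemize}
\item Solve the linear equation (\ref{dyson}) with the kernel $S_N$. Wherever a diagonal entry of the solution has modulus greater than 1, divide it by its modulus. Call the result $U_N$.
\item Define $S_{N+1}$ as the sum of the unmarked skeletons with at most $N+1$ chords, evaluated with the lines $U_N$.
\end{itemize}
Both steps respect the symmetries, so all these matrices are diagonal. We shall show that {\em whenever $q\le1/2$},
\begin{align}\label{delta}
\delta_N\equiv\int_0^\infty\!dt\,\|S_N(t)-S(t)\|\le4\mu_0q^N.
\end{align}

Let $U_N^\circ$ be the solution in the first step before its entries are rescaled. It satisfies $U_N^\circ=U+U*(S_N-S)*U_N^\circ$, where the star denotes convolution. Since $\|U\|\le1$,
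\begin{align}
\|U_N^\circ(t)-U(t)\|\le\delta_N\int_0^t\!ds\,\left(1+\|U_N^\circ(s)-U(s)\|\right).
\end{align}
By the Gronwall inequality the left side is at most $e^{\delta_Nt}-1$. The rescaling is the projection on the unit disk, so it cannot increase the distance from the entries of $U$. Hence $\|U_N(t)-U(t)\|\le\min(2,e^{\delta_Nt}-1)\le2\min(1,\delta_Nt)$.

Replacing the lines one at a time, we find that the product of matrices in a skeleton changes by at most $2\min(1,\delta_NL)$ when $U$ is replaced by $U_N$. We now apply Eq.~(\ref{tree}), with $F=1$ to the omitted skeletons and with $F=L$ to the retained ones:
\begin{align}
\delta_{N+1}\le\frac{\mu_0q^{N+1}+2\mu_1\delta_N}{1-q}\le2\mu_0q^{N+1}+\frac qe\,\delta_N.
\end{align}
Since $\delta_0\le2\mu_0$, the bound (\ref{delta}) follows by induction. In particular, the transform $\Sigma_N$ of $S_N$ differs from $\Sigma$ by at most $4\mu_0q^N$ in the whole closed upper half-plane.

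\section{Linear response}

\subsection{Convergence at all frequencies}\label{conv}

We define $E_N$ as the real solution of $E_N={\rm Re}\,\Sigma_{g,N}(E_N)$. By Eq.~(\ref{tree}), $\|d\Sigma_N/dz\|\le2\mu_1<1/2$. This solution is therefore unique, and $|E_N-E|\le2\delta_N$.

We define $Z_N$ and $\rho_N$ by Eqs.~(\ref{EZ}) and (\ref{rep}), with $\Sigma_N$ and $E_N$ in place of $\Sigma$ and $E$. In $\Lambda$, $\Lambda'$, and $W$ we keep the skeletons with at most $N$ chords and evaluate them with $U_{N-1}$ and $E_N$. Equations (\ref{rep}) and (\ref{alpha}) then define $\alpha_N$. Our main result is the following.

{\em For each of the three systems there are constants $x_0>0$ and $C$, depending only on $J$ and $\Delta$, such that for $0<x\le x_0$ the function $\alpha$ is continuous up to the real axis and}
\begin{align}\label{main}
|\alpha_N(\omega)-\alpha(\omega)|\le C\,N\,q^N\left(1+|\alpha(\omega)|\right)
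\quad\text{\em for all }N\ge1\text{ \em and all }{\rm Im}\,\omega\ge0.
\end{align}

We first bound the denominator from below. Put $y=\Delta-\omega$. The function $\Sigma_1$ is the one-chord self-energy with free lines, and $\Sigma=\Sigma_1+O(x^2)$ by Eq.~(\ref{delta}). Since $d\Sigma/dz=O(x)$,
\begin{align}\label{zeta}
\rho(\omega)=y+x\zeta+O(x|y|+x^2),\qquad x\zeta=\Sigma_{e,1}(\Delta)-\Sigma_{g,1}(0),\qquad{\rm Im}\,\zeta=-\eta\pi J(\Delta)<0.
\end{align}
Because ${\rm Im}\,y\le0$, we have $|y+x\zeta|\ge x|{\rm Im}\,\zeta|$, and also $|y+x\zeta|\ge|y|-x|\zeta|$. For small $x$ it follows that
\begin{align}\label{lower}
|\rho(\omega)|\ge(|y|+x)/C.
\end{align}
This proves the continuity of $\alpha$, and also that $|\alpha|\le C/x$. Next, $|\rho_N-\rho|\le C\delta_N\le Cxq^N$. The extra factor $x$ compensates for the small denominator, and we obtain $\rho_N/\rho=1+O(q^N)$.

We turn to $\Lambda$, $\Lambda'$, $W$, and $d\Sigma/dz$. By Eq.~(\ref{tree}), the omitted skeletons contribute at most $Cx\sum_{m>N}mq^{m-1}=O(Nq^N)$. In the retained skeletons the product of lines and phases has an error of at most $C\min(1,q^NL)$, because $\delta_{N-1}\le Cq^N$. The worst case is $j=2$. There Eqs.~(\ref{decay}) and (\ref{tree}) bound the total error by
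\begin{align}\label{werr}
Cx\int_0^\infty\!d\ell\,\frac{\min(1,q^N\ell)}{(1+\ell)^2}\le Cxq^N\ln(1/q^N)\le CNq^N.
\end{align}
Collecting these estimates, we find
\begin{align}
|\alpha_N-\alpha|\le CNq^N\left(1+\frac1{|\rho(\omega)|}+\frac1{|\rho(-\omega^*)|}\right).
\end{align}
For the spin the last term is absent, because $\Lambda_{B^\dagger}$ and its approximations vanish by symmetry. By Eq.~(\ref{lower}), at most one of the two denominators is small. The corresponding numerator in $\alpha$ is $1+O(x)$, and all other terms in $\alpha$ are bounded. The bracket is therefore at most $C(1+|\alpha|)$, which proves Eq.~(\ref{main}).

The longitudinal spin susceptibility can be treated in the same way. Put $M=-\langle G|\sigma_z|G\rangle$ and take $X=Y=\sigma_z+M$. Equations (\ref{rep}) and (\ref{rep1}) then hold with $g$ in place of $e$ and with $\rho_g=\Sigma_g(E+\omega)-E-\omega$. The residue of Eq.~(\ref{rep1}) at $\omega=0$ shows that $M=-Z\Lambda_{\sigma_z}(0)$ and $\Lambda_X(0)=0$. Since also $\rho_g(0)=0$, we approximate $\Lambda_X/\rho_g$ by the ratio of the two difference quotients between $\omega$ and 0. The quotient in the denominator is $-1+O(x)$. Taking a difference quotient costs one factor $L$, so Eq.~(\ref{werr}) applies and the error is $O(Nq^N)$ uniformly in $\omega$.

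\subsection{Expansion in powers of the coupling}

Ordinary perturbation theory is recovered by expanding the dressed lines in powers of $x$. Each power of $x$ brings a power of $L$, and the decay (\ref{decay}) can absorb only a few of them. In Appendix~\ref{a1} we prove the following statement.

{\em For each of the three systems there are functions $Q_0,\dots,Q_3$, continuous for ${\rm Im}\,\omega\ge0$, such that as $x\to0$}
\begin{align}\label{series}
\frac1{\alpha(\omega)}=Q_0(\omega)+xQ_1(\omega)+x^2Q_2(\omega)+x^3Q_3(\omega)+O\!\left(x^4\ln\frac1x\right),
\end{align}
{\em uniformly on every bounded subset of the closed upper half-plane.}

We have seen that $|1/\alpha|\ge x/C$. Hence the fourth-, sixth-, and eighth-order truncations give $\alpha$ with relative errors $O(x)$, $O(x^2)$, and $O(x^3\ln(1/x))$, even at the center of the line.

For fixed ${\rm Im}\,\omega>0$ the function $\alpha$ is analytic at $x=0$. The coefficients $Q_n$ can therefore be calculated there by ordinary perturbation theory. On the real axis they are the boundary values of the resulting expressions.

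\section{Atomic polarizability}

\subsection{Exact formula}

For the two-level atom most of the work can be done with the equations of motion. Let $\hat H=H-E$ and take $\omega$ on the positive imaginary axis. The result will extend to other frequencies by analyticity. The operators $H$, $\sigma_x$, $\sigma_z$, $\phi$ and the vector $|G\rangle$ are real in the Fock representation. For real Hermitian operators we can thus define the symmetric forms
\begin{align}
(A|A')=\langle G|A\frac{2\hat H}{\hat H^2-\omega^2}A'|G\rangle,\qquad
(A|A')_r=(A|A')-\frac{(A|\sigma_x)(\sigma_x|A')}{\alpha}.
\end{align}
Note that $(\sigma_x|\sigma_x)=\alpha$.

Two commutations with $H$ give
\begin{align}
\hat H\sigma_x|G\rangle=i\Delta\sigma_y|G\rangle,\qquad(\Delta^2-\hat H^2)\sigma_x|G\rangle=2\Delta\lambda\,\sigma_z\phi|G\rangle.
\end{align}
These relations determine the moments $m_n=2\langle G|\sigma_x\hat H^n\sigma_x|G\rangle$ for $n=1$ and $n=3$. With the Hellmann-Feynman theorem they read
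\begin{align}
m_1=2\Delta M,\qquad m_3=\Delta^2m_1-8\Delta^2x\,\partial_xE,\qquad M=1-2\,\partial_\Delta E.
\end{align}
The second relation also gives
\begin{subequations}
\begin{align}
2\Delta\lambda\,(\sigma_x|\sigma_z\phi)&=(\Delta^2-\omega^2)\alpha-m_1,\\
4\Delta^2x\,(\sigma_z\phi|\sigma_z\phi)&=(\Delta^2-\omega^2)^2\alpha+m_3+(\omega^2-2\Delta^2)m_1.
\end{align}
\end{subequations}
Therefore
\begin{align}\label{schur}
4\Delta^2x\,(\sigma_z\phi|\sigma_z\phi)_r=m_3-\omega^2m_1-m_1^2/\alpha.
\end{align}

Now let $v$ be the field $\phi$ with $\sqrt J$ replaced by $\sqrt J/(k^2-\omega^2)$. The field equation gives $(\hat H^2-\omega^2)v|G\rangle=(\phi+\lambda h\sigma_x)|G\rangle$, so that
\begin{align}
(A|\phi)+\lambda h\,(A|\sigma_x)=\langle G|[A,[H,v]]|G\rangle.
\end{align}
The right side equals $0$, $h$, and $-Mh$ for $A=\sigma_x$, $\phi$, and $\sigma_z\phi$, respectively. The first case shows that the left side is always $(A|\phi)_r$. The other two cases give $(\sigma_z\phi|\sigma_z\phi)_r=M^2h+(\Theta|\Theta)_r$, where $\Theta=(\sigma_z+M)\phi$. Substituting this in Eq.~(\ref{schur}), we obtain
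\begin{align}\label{exact}
\frac1{\alpha(\omega)}=\frac{\Delta^2-\omega^2}{2\Delta M}-\frac{2x\,\partial_xE}{M^2}-xh(\omega)-\Xi(\omega),\qquad\Xi=\frac{x}{M^2}(\Theta|\Theta)_r.
\end{align}
The first two terms depend only on the ground-state energy, and the third is the radiation reaction. The last term is $O(x^2)$, because $\Theta|G\rangle$ vanishes at zero coupling. To first order in $x$, Eq.~(\ref{exact}) reproduces the fourth-order polarizability of Ref.~\cite{bbs}, whose renormalized level separation is $2m=\Delta+2xI_1$.

\subsection{Sixth and eighth order of perturbation theory}

The remaining calculation is given in Appendix~\ref{a2}. To state the result we introduce
\begin{subequations}\label{abbr}
\begin{align}
&a_i=\frac1{\Delta+k_i},\qquad s_{ij}=a_i+a_j,\qquad b_{ij}=\frac{s_{ij}}{k_i+k_j},\qquad r_{ij}=\frac{s_{ij}}{\Delta+k_i+k_j-\omega},\\
&s'_{12}=\left\langle a_1b_{13}+a_2b_{23}+\frac{b_{12}+b_{13}+b_{23}}{\Delta+k_1+k_2+k_3}\right\rangle_3-I_1\left(a_1^2+a_2^2+b_{12}\right).
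\end{align}
\end{subequations}
The energy is $E=-xI_1-x^2{\cal E}_2-x^3{\cal E}_3+O(x^4)$, with
\begin{align}\label{energy}
{\cal E}_2=\langle a_1b_{12}\rangle_J-I_1I_2,\qquad
{\cal E}_3=\tfrac12\langle b_{12}s'_{12}\rangle_J-I_1\langle a_1^2b_{12}\rangle_J+I_1^2I_3-I_2{\cal E}_2.
\end{align}
The last term of Eq.~(\ref{exact}) is
\begin{subequations}\label{xi}
\begin{align}
\Xi(\omega)&=x^2[\xi_2(\omega)+\xi_2(-\omega)]+x^3[\xi_3(\omega)+\xi_3(-\omega)]+O\!\left(x^4\ln\frac1x\right),\\
\xi_2(\omega)&=2\langle s_{12}r_{12}\rangle_J,\\
\xi_3(\omega)&=\left\langle(2I_2s_{12}+4s'_{12})r_{12}-2I_1r_{12}^2\right\rangle_J
+4\left\langle(k_1-\omega)\,a_2r_{12}\,a_3r_{13}\right\rangle_J
+\frac23\left\langle\frac{(r_{12}+r_{13}+r_{23})^2}{k_1+k_2+k_3-\omega}\right\rangle_J.
\end{align}
\end{subequations}
By Eq.~(\ref{series}), the remainder is uniform on bounded intervals of real frequencies, where $\omega$ stands for $\omega+i0$.

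The formal limit $\Delta\to0$ provides a check. There the model is soluble, with $E=-xI_1$, $M=e^{-2xI_2}$, and $1/\alpha(0)=0$. Equation (\ref{exact}) then requires
\begin{align}
\Xi(0)=2xI_1(e^{4xI_2}-1)=8x^2I_1I_2+16x^3I_1I_2^2+\dots,
\end{align}
and Eqs.~(\ref{xi}) give exactly these two terms.

Through the fourth order the damping is purely elastic, $-{\rm Im}(1/\alpha)=\pi xJ(\omega)$ for $\omega>0$. The sixth order adds $2\pi x^2\langle s_{12}^2\,\delta(\Delta+k_1+k_2-\omega)\rangle_J$. This is hyper-Raman scattering, in which the atom is excited and two photons are emitted. Below the resonance, for $0<\omega<\Delta$, the first inelastic contribution comes from the eighth order:
\begin{align}
{\rm Im}\,\xi_3(\omega)=\frac{2\pi}3\left\langle\delta(k_1+k_2+k_3-\omega)
\left(\frac{s_{12}}{\Delta-k_3}+\frac{s_{13}}{\Delta-k_2}+\frac{s_{23}}{\Delta-k_1}\right)^2\right\rangle_J.
\end{align}
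At low frequencies this coefficient behaves as $\pi J_3^3\omega^{11}/(7700\Delta^4)$. It describes the conversion of one photon into three, a process studied for qubits in waveguides in Refs.~\cite{gold,ghe}.

\section{Spin susceptibility}

\subsection{Fourth order of perturbation theory}

For the spin, the one-chord diagrams with free lines give, up to $O(x^2)$,
\begin{subequations}
\begin{align}
E&=-x\langle k^{-1}\rangle_J-2xI_1,&Z&=1-x\langle k^{-2}\rangle_J-2xI_2,\\
\Sigma_e(E+\omega)&=-x\left\langle\frac1{k+y}+\frac2{k-\omega}\right\rangle_J,&
\Lambda_B=\Lambda'_B&=1-x\left\langle\frac1{k(k+y)}\right\rangle_J,\\
W_{BB}(\omega)&=x\left\langle\frac1{k^2(k+y)}\right\rangle_J,&
W_{B^\dagger B^\dagger}(\omega)&=2x\left\langle\frac1{(\Delta+k)^2(k-\omega)}\right\rangle_J.
\end{align}
\end{subequations}
Inserting these expressions in Eqs.~(\ref{rep}) and (\ref{alpha}), we find
\begin{align}\label{spin4}
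-\frac2{\chi_+(\omega)}=(\Delta-\omega)(1+4xI_2)+4xI_1-2xh(\omega)+4x\left\langle\frac1k-\frac1{\Delta+k-\omega}\right\rangle_J+O(x^2).
\end{align}
The last term adds $4\pi xJ(\omega-\Delta)$ to the damping for $\omega>\Delta$. It describes Raman scattering, in which the spin is flipped and a photon with $M_z=0$ is emitted.

This continuum is absent from the transverse self-energy given in Ref.~\cite{bbs}. There the continuum parts of the vertex diagram and of the self-energy insertions cancel, whereas Eq.~(\ref{spin4}) corresponds to their entering with the same sign. Rotational invariance of $H_f+V$ gives an independent check. A static transverse field merely tilts the ground state, so that $\chi_+(0)=-2M/\Delta$ exactly. Since $M=1-4xI_2+O(x^2)$, Eq.~(\ref{spin4}) satisfies this identity, and it would violate it without the Raman term.

\subsection{Failure of the power series in the tenth order}

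For the spin, the constant in Eq.~(\ref{zeta}) is $\zeta=4I_1-2h(\Delta+i0)$. We show in Appendix~\ref{a1} that {\em at $\omega=\Delta$}
\begin{align}\label{log}
\frac1{\alpha(\Delta)}=\sum_{n=0}^3x^nQ_n(\Delta)+4J_3\zeta^3\,x^4\ln\frac1x+O(x^4).
\end{align}
The coefficient of the logarithm does not vanish, because ${\rm Im}\,\zeta=-2\pi J(\Delta)$. The remainder in Eq.~(\ref{series}) is therefore sharp, and at this frequency no tenth-order coefficient exists. The logarithm comes from soft photons whose period lies between the microscopic time scale and the lifetime of the excited state. The approximations $\alpha_N$ are not affected, because their qubit lines already contain this lifetime.

\section{Conclusions}

At weak coupling the linear response of a qubit is the limit of a geometrically convergent sequence of diagrammatic approximations, and the convergence is uniform in frequency. The proof rests on three facts. Unitarity bounds the dressed qubit lines, the skeletons can be counted by trees, and the radiative width keeps the one remaining denominator away from zero. Since the elastic one-photon amplitude is proportional to $\alpha$ \cite{bbs}, the same results hold for photon scattering.

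The power series of Ref.~\cite{bbs} is justified through the eighth order, and for the two-level atom all these orders are now known explicitly. For the spin the series cannot be continued further at the resonance. We have not determined the order at which it fails for the atoms. Also, the explicit condition $q\le1/2$ covers only the qubit self-energy. We have not evaluated the threshold $x_0$ for the response.

\appendix

\section{Remainder of the power series}\label{a1}

Fix a compact set of frequencies in the closed upper half-plane. We say that a function of $x$ and $\omega$ belongs to ${\cal A}_n$ if it is a polynomial in $x$ of degree at most $n$, with coefficients continuous in $\omega$, plus a uniform remainder $O(x^{n+1}\ln(1/x))$. These classes are closed under products. They are also closed under inversion when the constant term has no zeros. If two functions in ${\cal A}_n$ are both $O(x)$, their product belongs to ${\cal A}_{n+1}$.

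\subsection{Expansion of the irreducible parts}

We first show that {\em each of the functions $\Sigma(E+\omega)$, $\Lambda$, $\Lambda'$, and $W$ belongs to ${\cal A}_{3-j}$, where $j$ counts only its matrix marks.}

Put $n=3-j$. The skeletons with more than $n$ chords contribute $O(x^{n+1})$. Consider a skeleton with $1\le m\le n$ chords, and let $\Pi(x)$ be the product of its matrices, its lines $U(t)e^{iEt}$, and its phases $e^{i\omega t}$. This product is bounded by a constant for small positive $x$. It is analytic in a fixed disk $|x|\le x_1$, where it is bounded by $Ce^{C|x|L}$.

The Cauchy estimate on the circle $|x|=x_1/(1+L)$ shows that the $r$th Taylor coefficient of $\Pi$ is $O((1+L)^r)$. It also shows that the remainder after the term $x^r$ is at most
\begin{align}\label{taylor}
C\,[x(1+L)]^r\min\{1,x(1+L)\}
\end{align}
when $x(1+L)\le x_1/2$. For larger $L$ the same bound follows by estimating $\Pi$ and its Taylor terms separately.

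Let $\ell$ be the length of the longest chord. Each of the other $m-1$ chords has total weight at most $2m\ell\mu_0$, and each matrix mark gives a factor of at most $2m\ell$. A field mark sits at the end of a chord and needs no further integration. We take $r=n-m$. The Taylor coefficients are then given by absolutely convergent integrals, and the remainder is at most
\begin{align}
Cx^m\int_0^\infty\!d\ell\,(1+\ell)^{m+j-5}[x(1+\ell)]^{n-m}\min\{1,x(1+\ell)\}
=Cx^n\int_0^\infty\!d\ell\,\frac{\min\{1,x(1+\ell)\}}{(1+\ell)^2}.
\end{align}
This is $O(x^{n+1}\ln(1/x))$, as claimed.

\subsection{Proof of Eq.~(\ref{series})}

So far $W_{BB}$ is known only to lie in ${\cal A}_1$. To improve this we trade matrix marks for field marks. For $X=|e\rangle\langle g|$ put $y_X=\Delta-\omega$, and for $X=|g\rangle\langle e|$ put $y_X=-\Delta-\omega$. In both cases $\tilde X=[V,X]$ is a field mark, and
\begin{align}
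y_X(H-E-\omega)^{-1}X|G\rangle=X|G\rangle-(H-E-\omega)^{-1}\tilde X|G\rangle.
\end{align}
We insert this relation in Eqs.~(\ref{rep1}) and (\ref{rep}). With $\beta_X=\langle e|X|g\rangle$ we obtain
\begin{align}\label{ward}
y_X\Lambda_X=\beta_X\rho-\Lambda_{\tilde X},\qquad
y_XW_{YX}=\frac{\langle G|Y^\dagger X|G\rangle}{Z}-\beta_X\Lambda'_Y-W_{Y\tilde X}.
\end{align}
Here $Y$ may be a mark of either kind. The mirror identities, with the roles of $X$ and $Y$ exchanged, are obtained in the same way. The expectation values and $Z$ are analytic in $x$. For matrix marks $X$ and $Y$ it follows that
\begin{align}
y_X\Lambda_X,\;y_Y\Lambda'_Y\in{\cal A}_3,\qquad y_XW_{YX},\;y_YW_{YX}\in{\cal A}_2,\qquad y_Yy_XW_{YX}\in{\cal A}_3.
\end{align}

Suppose that ${\rm Re}\,\omega\ge-\Delta/2$, so that we may divide by $-\Delta-\omega$. For $X=Y=B$, and likewise for $B^\dagger$, linearity gives
\begin{align}
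W\in{\cal A}_1,\qquad\Lambda,\;\Lambda',\;yW\in{\cal A}_2,\qquad\rho,\;y\Lambda,\;y\Lambda',\;y^2W\in{\cal A}_3.
\end{align}
For the mark $B$, the functions $\rho-y$, $\Lambda-1$, $\Lambda'-1$, and $W$ are all $O(x)$. Put $\nu=\Lambda'\Lambda-1+\rho W$. The product rule shows that $\nu\in{\cal A}_2$, $\nu=O(x)$, and $\rho\nu\in{\cal A}_3$. Hence
\begin{align}\label{invf}
\frac1{f_{BB}}=\frac{\rho}{Z(1+\nu)}=\frac1Z\left(\rho-\rho\nu+\frac{\rho\nu^2}{1+\nu}\right)\in{\cal A}_3.
\end{align}

Next, $f_{BB}$ and $f_{B^\dagger B^\dagger}$ themselves belong to ${\cal A}_3$ for ${\rm Re}\,\omega\le0$. In the strip $-\Delta/2\le{\rm Re}\,\omega\le0$ this holds because $y$ and $\rho$ stay away from zero. Further to the left, $E+\omega$ stays away from the spectrum, and both functions are analytic in $x$. For the spin, $f_{B^\dagger B^\dagger}=ZW_{B^\dagger B^\dagger}$ also belongs to ${\cal A}_3$ for ${\rm Re}\,\omega\ge0$, since only the factor $-\Delta-\omega$ occurs in it.

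For ${\rm Re}\,\omega\ge0$ we now write
\begin{align}\label{comb}
\frac1\alpha=\frac1{f_{BB}(\omega)}\left[1+\frac{f_{B^\dagger B^\dagger}(-\omega^*)^*}{f_{BB}(\omega)}\right]^{-1}.
\end{align}
At $x=0$ the square bracket equals $2\Delta/(\Delta+\omega)$ for the atoms and 1 for the spin. Thus $1/\alpha\in{\cal A}_3$. For ${\rm Re}\,\omega\le0$, the atoms obey $\alpha(\omega)=\alpha(-\omega^*)^*$. For the spin, $\alpha$ belongs to ${\cal A}_3$ there and has the nonvanishing constant term $1/y$. This completes the proof.

\subsection{Proof of Eq.~(\ref{log})}

Consider the spin at $\omega=\Delta$. We locate the logarithms in $\Sigma_e$, $\Lambda_B$, $\Lambda'_B$, and $W_{BB}$, again with $n=3-j$. For $2\le m\le n$, Eqs.~(\ref{tree}) and (\ref{taylor}) bound the remainder by $Cx^{n+1}\int d\ell\,(1+\ell)^{-m}=O(x^{n+1})$. A logarithm can therefore come only from skeletons with one chord.

For these skeletons, the region $L>1/x$ contributes $O(x^{n+1})$ to the remainder. In the region $L<1/x$ we keep one more Taylor term, the term $x^n$ of $\Pi$. By Eq.~(\ref{taylor}), the error is again $O(x^{n+1})$.

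We need this Taylor term for large $L$. In the Dyson series for $U(t)$, the configurations of $r$ chords in which two chords overlap have weight $O(x^r(1+t)^{r-1})$, because $\mu_1$ is finite. With the same accuracy, the disjoint configurations give the $r$th term of the exponential of the second-order level shift. Hence, for $r\ge1$, the coefficient of $x^r$ in $u_g(t)e^{iEt}$ is $O((1+t)^{r-1})$. The coefficient of $x^r$ in $u_e(t)e^{i(E+\Delta)t}$ is
\begin{align}
\frac{(-i\zeta t)^r}{r!}+O((1+t)^{r-1}).
\end{align}
Terms with a lower power of time give convergent integrals, and so does the correction in Eq.~(\ref{decay}). Only the leading term of the excited line survives.

In each of the four functions there is exactly one one-chord skeleton with an excited line, namely the one whose chord carries $\sigma_z$. The factor multiplying $x{\cal D}(L)$ in it is $-i$ for $\Sigma_e$, $+1$ for $\Lambda_B$ and $\Lambda'_B$, and $-i$ for $W_{BB}$. At fixed $L$, the integration over the $j$ ground-state stretches turns $t^n/n!$ into $L^3/3!$. The logarithmic term is thus the above factor times
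\begin{align}
x^{n+1}(-i\zeta)^n\int_1^{1/x}\!dL\,\frac{6J_3}{L^4}\frac{L^3}{3!}=J_3(-i\zeta)^nx^{n+1}\ln\frac1x.
\end{align}
The coefficients of $J_3\ln(1/x)$ are therefore $\zeta^3x^4$ in $\rho$, $-\zeta^2x^3$ in each of $\Lambda_B$ and $\Lambda'_B$, and $-\zeta x^2$ in $W_{BB}$.

Since $\rho=x\zeta+O(x^2)$, each of these four terms contributes $J_3\zeta^3x^4\ln(1/x)$ to Eq.~(\ref{invf}). The square bracket in Eq.~(\ref{comb}) equals $1+O(x)$ and belongs to ${\cal A}_3$, while $1/f_{BB}=O(x)$. The bracket thus leaves the leading logarithm unchanged, and Eq.~(\ref{log}) follows.

\section{Radiative corrections for the two-level atom}\label{a2}

We work at a fixed imaginary $\omega$, where all expansions converge. Write the $n$-photon component of a vector as
\begin{align}
\frac{\lambda^n}{n!}\int\psi_n(k_1,\dots,k_n)\prod_{i=1}^n\left[dk_i\sqrt{J(k_i)}\,c^\dagger(k_i)\right]|0\rangle.
\end{align}
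The state of the atom is fixed by parity. The squared norm of this component is $x^n\langle|\psi_n|^2\rangle_J/n!$, and the interaction acts as
\begin{align}
(V\psi)_n=\sum_{i=1}^n\psi_{n-1}(k_i\text{ omitted})+x\langle\psi_{n+1}\rangle_{n+1}.
\end{align}

\subsection{Ground state}

Let $\gamma_n$ be the components of $|G\rangle/\sqrt Z$, so that $\gamma_0=1$. The atom is excited in the components with odd $n$. The eigenvalue equation gives $E=x\langle\gamma_1\rangle_J$ and
\begin{subequations}
\begin{align}
(\Delta+k_1-E)\gamma_1&=-1-x\langle\gamma_2\rangle_2,\label{g1}\\
(k_1+k_2-E)\gamma_2&=-\gamma_1(k_1)-\gamma_1(k_2)-x\langle\gamma_3\rangle_3,
\end{align}
\end{subequations}
with similar equations for higher $n$. Solving them by iteration, we find
\begin{subequations}
\begin{align}
\gamma_1&=-a_1-xa_1\left(\langle b_{12}\rangle_2-I_1a_1\right)+O(x^2),\\
(k_1+k_2)\gamma_2&=s_{12}+xs'_{12}+O(x^2),\\
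\gamma_3&=-\frac{b_{12}+b_{13}+b_{23}}{\Delta+k_1+k_2+k_3}+O(x).
\end{align}
\end{subequations}
One more substitution of $\gamma_2$ in Eq.~(\ref{g1}) yields Eq.~(\ref{energy}). The probability of excitation is $p=(1-M)/2=xI_2+O(x^2)$, and $Z=1-xI_2+O(x^2)$.

\subsection{Inelastic term}

The form $(\Theta|\Theta)_r$ does not change when a multiple of $\sigma_x$ is added to $\Theta$. We use this freedom to remove the vacuum component, and define $\psi$ by
\begin{align}
2\sqrt Z\,\psi=\left[\lambda\Theta-2(1-p)E\sigma_x\right]|G\rangle.
\end{align}
We have $\Theta=2({\mathbb P}_e-p)\phi$ and $\lambda\phi|G\rangle=\sigma_x(E-K-H_f)|G\rangle$. Hence, exactly,
\begin{align}
\psi_n=\begin{cases}-(1-p)(k_1+\dots+k_n)\,\gamma_n,&n\text{ even},\\
\left[p(\Delta+k_1+\dots+k_n)-E\right]\gamma_n,&n\text{ odd}.\end{cases}
\end{align}
In $\psi$ the atom is excited for even $n$. The first components are
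\begin{align}
\psi_0=0,\qquad\psi_1=-x\langle a_2s_{12}\rangle_2+O(x^2),\qquad\psi_2=-(1-p)(s_{12}+xs'_{12})+O(x^2).
\end{align}

Let $\psi^{(n)}$ be the $n$-photon part of $\psi$. The norms of $\psi^{(1)}$, $\psi^{(2)}$, $\psi^{(3)}$, and $\psi^{(4)}$ are $O(\lambda^3)$, $O(\lambda^2)$, $O(\lambda^5)$, and $O(\lambda^4)$, and the rest of $\psi$ is $O(\lambda^5)$. Each change of the photon number in the resolvent costs a factor $\lambda$. The resolvent matrix element between $\psi$ and $\sigma_x|G\rangle$ is therefore $O(x^2)$, and the subtracted term in the reduced form is $O(x^4)$. Thus
\begin{align}
\Xi=\frac{4Z}{M^2}\sum_\pm\langle\psi|(H-E\mp\omega)^{-1}|\psi\rangle+O(x^4).
\end{align}

We expand the resolvent in $V$ around $R_0=(K+H_f-E-\omega)^{-1}$. Up to $O(x^4)$, the matrix element is the sum of the bilinear forms of $R_0$ in $\psi^{(2)}$ and in $\psi^{(1)}-VR_0\psi^{(2)}$. To leading order, the second vector has the three-photon component $r_{12}+r_{13}+r_{23}$ and the one-photon component
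\begin{align}
x\langle r_{12}-a_2s_{12}\rangle_2=-x(k_1-\omega)\langle a_2r_{12}\rangle_2.
\end{align}
Therefore
\begin{align}
\langle\psi|(H-E-\omega)^{-1}|\psi\rangle={}&\frac{x^2}2\left\langle\frac{\psi_2^2}{\Delta+k_1+k_2-E-\omega}\right\rangle_J
+x^3\left\langle(k_1-\omega)\,a_2r_{12}\,a_3r_{13}\right\rangle_J\nonumber\\
&+\frac{x^3}6\left\langle\frac{(r_{12}+r_{13}+r_{23})^2}{k_1+k_2+k_3-\omega}\right\rangle_J+O(x^4).
\end{align}
Inserting $E=-xI_1+O(x^2)$ and $Z(1-p)^2/M^2=1+xI_2+O(x^2)$, we arrive at Eqs.~(\ref{xi}).

\end{document}
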